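\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_\nu}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iG}{\int_\Gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\bv}{\boldsymbol v}
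\newcommand{\bw}{\boldsymbol w}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\be}{\boldsymbol e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\mean}{mean}

\title{On the well-posedness of a convective Cahn--Hilliard system\\
with dynamic boundary conditions:\\ a proof with a single limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the well-posedness theorem of Colli, Gilardi and Sprekels for the convective Cahn--Hilliard system with dynamic boundary conditions of Cahn--Hilliard type. It covers the pure and the viscous cases, nonsmooth potentials, and velocities in $L^2(0,T;L^3(\Omega))$. The solution is the limit of one sequence of ordinary differential systems, in which the Yosida parameter is chosen equal to the error of the Galerkin projection. With this choice, the energy inequality and one stationary estimate give all the required bounds. Continuous dependence on the velocity and regularity in the viscous case are obtained as well.
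\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ have boundary $\Gamma$, let $T>0$, and put $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. We consider the system
\begin{align}
&\dt\rho+\nabla\rho\cdot u-\Delta\mu=0,
&&\tau_\Omega\dt\rho-\Delta\rho+\beta(\rho)+\pi(\rho)\ni\mu
\label{bulk}
\end{align}
in $Q$, for an order parameter $\rho$ and a chemical potential $\mu$. The velocity $u$ is prescribed, solenoidal and tangent to~$\Gamma$. The traces $\rho_\Gamma$ and $\mu_\Gamma$ are required to satisfy
\begin{align}
&\dt\rho_\Gamma+\dn\mu-\Delta_\Gamma\mu_\Gamma=0,
&&\tau_\Gamma\dt\rho_\Gamma+\dn\rho-\Delta_\Gamma\rho_\Gamma
+\beta_\Gamma(\rho_\Gamma)+\pi_\Gamma(\rho_\Gamma)\ni\mu_\Gamma
\label{bdry}
\end{align}
on $\Sigma$, and initial values are given for $\rho$ and $\rho_\Gamma$. Here $\dn$ is the outward normal derivative and $\Delta_\Gamma$ is the Laplace--Beltrami operator. Either of the viscosities $\tau_\Omega,\tau_\Gamma\ge0$ may vanish. The graphs $\beta,\beta_\Gamma$ are maximal monotone and the functions $\pi,\pi_\Gamma$ are Lipschitz continuous, so that the quartic, logarithmic and double obstacle potentials are all included.

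Without convection and viscosity, this model is due to Goldstein, Miranville and Schimperna~\cite{GMS}. Colli and Fukao~\cite{CF} solved it for general graphs, assuming as in~\cite{CaCo} that $\beta_\Gamma$ dominates~$\beta$. The well-posedness of the full system is the central result of Colli, Gilardi and Sprekels \cite[Thm.~2.3]{CGS}, and it is the theorem that we prove here.

The existence proofs known to us have several layers. In~\cite{CGS}, the graphs are regularized and artificial viscosities are added. The resulting problem is solved by a Galerkin scheme with a further regularizing term. A second set of estimates and a second limit then remove the regularization. In \cite{CF,LW}, the inner layer is an abstract theory of doubly nonlinear inclusions. Recent treatments of related convective systems again solve the problem for regular potentials first and take a Yosida limit afterwards; see \cite{KS} and \cite[Appendix~A]{KLW}. The time discretization in~\cite{St} does not regularize the potentials. However, it relies on a separate theory of the singular elliptic problem (see~\cite{GKS}), and it reaches the trace condition $\rho_\Gamma=\rho_{|\Gamma}$ by an additional limit.

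There is a reason for separating the Galerkin limit from the Yosida limit. One needs an $L^2$ bound for the regularized terms $\beta_\eps(\rho)$ and $\beta_{\Gamma,\eps}(\rho_\Gamma)$, but the Galerkin equations contain only their projection $P_n$, and these terms are not admissible test functions. Our main observation is that the obstacle disappears if one takes
\[
\eps=\eps_n:=\|I-P_n\|_{H^1\to L^2}.
\]
Indeed, the regularized terms are $O(1/\eps_n)$ in $H^1$, so the part that the projection discards is $O(1)$ in $L^2$. The discrete solution therefore solves the \emph{unprojected} elliptic equation with a controlled right-hand side, and a single stationary estimate bounds the mean of $\mu$, both nonlinear terms and the $H^2$ norm of~$\rho$. The same choice keeps the energy of the projected initial datum bounded. No intermediate evolution problem has to be solved, and no artificial viscosity, fractional-order regularity theory or abstract theorem on evolution inclusions is used.

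The other ingredients have known origins. The Galerkin basis, the energy method for uniqueness and the time differentiation in the last section are those of~\cite{CGS}. Controlling the mean of $\mu$ through the interior position of the mass goes back to \cite{BE,KNP}. Estimating two monotone operators separately through their inner product is a classical device (see \cite{BCP} and \cite[Ch.~IV]{Brezis}). The comparison \eqref{compeps} of the two Yosida approximations is a variant of \cite[Lemma~4.4]{CaCo}, and the domain of the linear operator below was identified in \cite[Lemma~C]{CF}; both facts are proved here in a few lines. Linking a regularization parameter to a discretization parameter is familiar in numerical analysis (see, e.g., \cite{GST}), but we have not seen it used for the present purpose.

Section~\ref{STAT} contains the statements, and Section~\ref{ELL} the stationary estimate. Uniqueness is treated in Section~\ref{UNIQ}. The discrete problem is set up in Section~\ref{APPR}, and its limit is taken in Section~\ref{EXIS}. Section~\ref{COMP}, which the main theorem does not need, shows that the same scheme gives further regularity.

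\section{Statement of the problem and results}
\label{STAT}

The domain $\Omega$ is bounded, connected and smooth, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Bold letters stand for pairs, as in $\bv=(v,v_\Gamma)$ and $\one=(1,1)$. We use the spaces
\begin{align*}
&\cH:=L^2(\Omega)\times L^2(\Gamma),
&&\cZ:=H^1(\Omega)\times H^1(\Gamma),\\
&\cV:=\{\bv\in\cZ:\ v_\Gamma=v_{|\Gamma}\},
&&\cW:=\cV\cap\bigl(H^2(\Omega)\times H^2(\Gamma)\bigr).
\end{align*}
The inner product and the norm of $\cH$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\mean\bv:=(\bv,\one)/\|\one\|^2$. On $\cZ$ we define
\[
a(\bv,\bw):=\iO\nabla v\cdot\nabla w+\iG\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma w_\Gamma,
\quad |\bv|_a^2:=a(\bv,\bv),
\quad \|\bv\|_\cZ^2:=\|\bv\|^2+|\bv|_a^2 .
\]
The subspace $\cV$ carries the norm of $\cZ$, and $\langle\cdot,\cdot\rangle$ is the duality in the triplet $\cV\subset\cH\subset\cV^*$.

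The structural assumptions are
\begin{align}
&\tau_\Omega,\tau_\Gamma\ge0;\qquad
\pi,\pi_\Gamma:\R\to\R\ \text{ are Lipschitz continuous};
\label{hp1}\\
&\beta=\partial\widehat\beta,\ \ \beta_\Gamma=\partial\widehat\beta_\Gamma,\ \text{ with }
\widehat\beta,\widehat\beta_\Gamma:\R\to[0,+\infty]\text{ convex, l.s.c., and zero at }0;
\label{hp2}\\
&D(\beta_\Gamma)\subseteq D(\beta),\qquad
|\beta^\circ(r)|\le\eta|\beta_\Gamma^\circ(r)|+C\quad\text{for }r\in D(\beta_\Gamma).
\label{hp3}
\end{align}
Here $\eta,C>0$, and the superscript $\circ$ selects the element of least modulus. With primitives $\widehat\pi,\widehat\pi_\Gamma$ of $\pi,\pi_\Gamma$, we write
\begin{gather*}
\tau\bv:=(\tau_\Omega v,\tau_\Gamma v_\Gamma),\qquad
\bpi(\bv):=(\pi(v),\pi_\Gamma(v_\Gamma)),\\
B(\bv):=\iO\widehat\beta(v)+\iG\widehat\beta_\Gamma(v_\Gamma),\qquad
\Pi(\bv):=\iO\widehat\pi(v)+\iG\widehat\pi_\Gamma(v_\Gamma).
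\end{gather*}
The data are supposed to satisfy
\begin{equation}
u\in L^2(0,T;L^3(\Omega))^3,\quad
\brho_0\in\cV,\quad B(\brho_0)<+\infty,\quad
m_0:=\mean\brho_0\in\operatorname{int}D(\beta_\Gamma).
\label{hp4}
\end{equation}

A \emph{solution} is a triple $(\bmu,\brho,\bzeta)$ with
\begin{equation}
\begin{gathered}
\bmu\in L^2(0,T;\cV),\qquad
\brho\in H^1(0,T;\cV^*)\cap L^\infty(0,T;\cV),\\
\bzeta\in L^2(0,T;\cH),\qquad
\tau^{1/2}\brho\in H^1(0,T;\cH),
\end{gathered}
\label{reg}
\end{equation}
that satisfies
\begin{align}
&\langle\dt\brho,\bv\rangle+a(\bmu,\bv)=\iO\rho\,u\cdot\nabla v,
\label{eq1}\\
&(\tau\dt\brho,\bv)+a(\brho,\bv)+(\bzeta+\bpi(\brho),\bv)=(\bmu,\bv)
\label{eq2}
\end{align}
for all $\bv\in\cV$, a.e.\ in $(0,T)$, together with
\begin{equation}
\zeta\in\beta(\rho)\ \text{ a.e.\ in }Q,\qquad
\zeta_\Gamma\in\beta_\Gamma(\rho_\Gamma)\ \text{ a.e.\ on }\Sigma,\qquad
\brho(0)=\brho_0 .
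\label{eq3}
\end{equation}
As in \cite{CGS}, $\tau\dt\brho$ means $\dt(\tau\brho)$, and likewise for $\tau^{1/2}\dt\brho$. The main theorem is the following.

\begin{theorem}
\label{Main}
Under the assumptions \eqref{hp1}--\eqref{hp4}, problem \eqref{reg}--\eqref{eq3} has a solution such that $\brho\in L^2(0,T;\cW)$ and
\begin{align}
&\|\bmu\|_{L^2(0,T;\cV)}
+\|\brho\|_{H^1(0,T;\cV^*)\cap L^\infty(0,T;\cV)\cap L^2(0,T;\cW)}
\nonumber\\
&\qquad+\|\bzeta\|_{L^2(0,T;\cH)}
+\|\tau^{1/2}\dt\brho\|_{L^2(0,T;\cH)}\le K_1 .
\label{bound}
\end{align}
The constant $K_1$ is determined by $\Omega$, $T$, the structure, $\brho_0$ and $\|u\|_{L^2(0,T;L^3(\Omega))}$. All solutions have the same component $\brho$. If $\beta$ or $\beta_\Gamma$ is single-valued, there is only one solution.
\end{theorem}

\begin{remark}
This is \cite[Thm.~2.3]{CGS}. There it is also assumed that $\widehat\pi,\widehat\pi_\Gamma\in C^2$ and that
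\begin{equation}
\operatorname{div}u=0\ \text{ in }Q,\qquad u\cdot\nu=0\ \text{ on }\Sigma .
\label{div}
\end{equation}
We need neither assumption for Theorem~\ref{Main}. Condition \eqref{div} turns the right-hand side of \eqref{eq1} into $-\iO(\nabla\rho\cdot u)\,v$, which links the weak formulation to~\eqref{bulk}.
\end{remark}

The next two results correspond to \cite[Thms.~2.5 and~2.6]{CGS}.

\begin{theorem}
\label{Dep}
Assume \eqref{hp1}--\eqref{hp4} for two velocities $u_1,u_2$ and the same $\brho_0$. Then the difference $\brho=\brho_1-\brho_2$ of the corresponding order parameters satisfies
\[
\|\brho\|_{L^\infty(0,T;\cV^*)\cap L^2(0,T;\cV)}
+\|\tau^{1/2}\brho\|_{L^\infty(0,T;\cH)}
\le K_2\|u_1-u_2\|_{L^2(0,T;L^3(\Omega))},
\]
where $K_2$ depends on the same quantities as $K_1$, for both velocities.
\end{theorem}

In the statement of \cite[Thm.~2.5]{CGS}, the viscous terms on the left carry a time derivative. This appears to be a misprint, since the proof given there yields the inequality above.

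\begin{theorem}
\label{Regu}
Assume \eqref{hp1}--\eqref{hp4} and \eqref{div}. Let also $\tau_\Omega,\tau_\Gamma>0$ and
\[
u\in H^1(0,T;L^{3/2}(\Omega))^3\cap L^\infty(0,T;L^3(\Omega))^3,\quad
\brho_0\in\cW,\quad
(\beta^\circ(\rho_0),\beta_\Gamma^\circ(\rho_{0\Gamma}))\in\cH .
\]
Then some solution satisfies
\[
\|\bmu\|_{L^\infty(0,T;\cW)}
+\|\brho\|_{W^{1,\infty}(0,T;\cH)\cap H^1(0,T;\cV)\cap L^\infty(0,T;\cW)}
+\|\bzeta\|_{L^\infty(0,T;\cH)}\le K_3,
\]
where $K_3$ is determined by $\Omega$, $T$, the structure, $\brho_0$ and the norms of $u$ in the above spaces. In particular, $\bmu$ and $\brho$ are bounded.
\end{theorem}

Apart from elementary functional analysis and the usual embedding and trace theorems, we use three classical tools.

\smallskip\noindent
(a) \emph{Elliptic regularity} \cite[Ch.~5]{Taylor}. For $g_\Gamma\in L^2(\Gamma)$, the equation $w_\Gamma-\Delta_\Gamma w_\Gamma=g_\Gamma$ has a unique solution in $H^2(\Gamma)$. For $g\in L^2(\Omega)$ and $w_\Gamma\in H^2(\Gamma)$, the problem $w-\Delta w=g$, $w_{|\Gamma}=w_\Gamma$ has a unique solution in $H^2(\Omega)$.

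\smallskip\noindent
(b) \emph{Moreau--Yosida regularization} \cite[Ch.~II]{Brezis}. Let $\gamma\in\{\beta,\beta_\Gamma\}$ and $\eps>0$. The function
\[
\widehat\gamma_\eps(r):=\min_{s\in\R}\Bigl\{\widehat\gamma(s)+\frac{|r-s|^2}{2\eps}\Bigr\}
\]
is convex and $C^1$, with $0\le\widehat\gamma_\eps\le\widehat\gamma$. Its derivative $\gamma_\eps$ is $\eps^{-1}$-Lipschitz and satisfies
\begin{equation}
\gamma_\eps(0)=0,\qquad
\gamma_\eps(r)\in\gamma(r-\eps\gamma_\eps(r))\ \text{ on }\R,\qquad
|\gamma_\eps|\le|\gamma^\circ|\ \text{ on }D(\gamma).
\label{yos}
\end{equation}
Moreover, the graph induced by $\gamma$ in $L^2(Q)$ or $L^2(\Sigma)$ is closed under strong convergence of the arguments and weak convergence of the values.

\smallskip\noindent
(c) \emph{Compactness} \cite[Sect.~8, Cor.~4]{Simon}. Bounded subsets of $H^1(0,T;\cV^*)\cap L^\infty(0,T;\cV)$ are relatively compact in $C^0([0,T];\cH)$.

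\smallskip
We define $B_\eps$ like $B$, using $\widehat\beta_\eps$ and $\widehat\beta_{\Gamma,\eps}$, and set $\bbeta_\eps(\bv):=(\beta_\eps(v),\beta_{\Gamma,\eps}(v_\Gamma))$. For $\bv\in\cV$, the chain rule gives $\bbeta_\eps(\bv)\in\cZ$ and
\begin{equation}
\|\bbeta_\eps(\bv)\|_\cZ\le\eps^{-1}\|\bv\|_\cV,\qquad
a(\bv,\bbeta_\eps(\bv))\ge0 .
\label{chain}
\end{equation}
The convective term is always estimated by the H\"older and Sobolev inequalities:
\begin{equation}
\Bigl|\iO w\,u\cdot\nabla v\Bigr|\le\|w\|_6\|u\|_3\|\nabla v\|_2
\le c\,\|u\|_3\|\bw\|_\cV|\bv|_a .
\label{conv}
\end{equation}
The letter $c$ denotes varying constants that depend only on the quantities listed in the result being proved. They never depend on $\eps$ or on the Galerkin dimension~$n$.

\section{An elliptic estimate}
\label{ELL}

For $\bw\in\cW$, let $A\bw:=(-\Delta w,\ \dn w-\Delta_\Gamma w_\Gamma)$. Integration by parts gives
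\begin{equation}
(A\bw,\bz)=a(\bw,\bz)+\iG\dn w\,(z_\Gamma-z_{|\Gamma})
\qquad\text{for }\bz\in\cZ .
\label{green}
\end{equation}
The boundary term vanishes if $\bz\in\cV$.

\begin{lemma}
\label{Lin}
The operator $I+A:\cW\to\cH$ is an isomorphism. For every $\delta>0$ there is a constant $c_\delta$ such that
\begin{equation}
\|\dn w\|_{L^2(\Gamma)}\le\delta\|A\bw\|+c_\delta\|\bw\|\qquad\text{for }\bw\in\cW .
\label{normal}
\end{equation}
\end{lemma}

\begin{proof}
By (a), the map $\bw\mapsto(w-\Delta w,\,w_\Gamma-\Delta_\Gamma w_\Gamma)$ is an isomorphism from $\cW$ onto $\cH$: one solves first on $\Gamma$ and then in $\Omega$. It differs from $I+A$ by the map $\bw\mapsto(0,\dn w)$, which is compact because the trace $H^1(\Omega)\to L^2(\Gamma)$ is compact. By \eqref{green}, $I+A$ is injective, so the Fredholm alternative gives the first claim. The second follows from the first and from the standard inequality $\|\dn w\|_{L^2(\Gamma)}\le\delta\|w\|_{H^2(\Omega)}+c_\delta\|w\|_2$.
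\end{proof}

Thus $(I+A)^{-1}$ is compact, symmetric and positive definite on $\cH$, and $\cH$ has an orthonormal basis $\{\be_j\}\subset\cW$ with $A\be_j=\lambda_j\be_j$. As $\Omega$ is connected, we can arrange that $0=\lambda_1<\lambda_2\le\dots$ and that $\be_1$ is a multiple of~$\one$. Let $P_n$ be the orthogonal projection of $\cH$ onto $\cV_n:=\operatorname{span}\{\be_1,\dots,\be_n\}$. By \eqref{green}, $(\be_j,\bv)_\cV=(1+\lambda_j)(\be_j,\bv)$ for $\bv\in\cV$. Hence the $\be_j$ form a complete orthogonal system in $\cV$ too, and
\begin{equation}
\|P_n\bv\|_\cV\le\|\bv\|_\cV,\qquad
\|\bv-(\mean\bv)\one\|\le\lambda_2^{-1/2}|\bv|_a
\qquad\text{for }\bv\in\cV .
\label{poinc}
\end{equation}

The next lemma is the only place where we use \eqref{hp3} and the condition on~$m_0$.

\begin{lemma}
\label{Key}
Let $\eps>0$, $\alpha\in\R$, $\bg\in\cH$ and $\bw\in\cW$ satisfy
\begin{equation}
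A\bw+\bbeta_\eps(\bw)=\alpha\one+\bg,\qquad \mean\bw=m_0 .
\label{stat}
\end{equation}
Then, with $c$ depending only on $\Omega$, $\beta$, $\beta_\Gamma$ and $m_0$,
\[
|\alpha|+\|\bw\|_\cW+\|\bbeta_\eps(\bw)\|\le c\,(1+\|\bw\|)(1+\|\bg\|).
\]
\end{lemma}

\begin{proof}
Put $\bz:=\bbeta_\eps(\bw)$. Fix $d>0$ with $m_0\pm d\in D(\beta_\Gamma)\subseteq D(\beta)$, so that $B$ is finite at $\bs_\pm:=(m_0\pm d)\one$. We multiply \eqref{stat} by $\bs_\pm-\bw$. Since $B_\eps$ is convex and $0\le B_\eps\le B$,
\[
\pm\alpha d\,\|\one\|^2+(\bg,\bs_\pm-\bw)
=-|\bw|_a^2+(\bz,\bs_\pm-\bw)\le B_\eps(\bs_\pm)-B_\eps(\bw)\le B(\bs_\pm).
\]
The two signs together give the bound for $|\alpha|$.

Next, for $r\in\R$ let $s:=r-\eps\beta_{\Gamma,\eps}(r)$. By \eqref{yos}, $\beta_{\Gamma,\eps}(r)\in\beta_\Gamma(s)$, so that $s\in D(\beta_\Gamma)$ and $|\beta_\Gamma^\circ(s)|\le|\beta_{\Gamma,\eps}(r)|$. Therefore \eqref{hp3} implies
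\begin{equation}
|\beta_\eps(r)|\le|\beta_\eps(s)|+\frac{|r-s|}\eps
\le|\beta^\circ(s)|+|\beta_{\Gamma,\eps}(r)|
\le(\eta+1)|\beta_{\Gamma,\eps}(r)|+C .
\label{compeps}
\end{equation}
As $z_{|\Gamma}=\beta_\eps(w_\Gamma)$, this shows that $\|z_\Gamma-z_{|\Gamma}\|_{L^2(\Gamma)}\le c\,(1+\|\bz\|)$. By \eqref{green}, \eqref{chain}, Young's inequality, and \eqref{normal} with a small $\delta$,
\[
-2(A\bw,\bz)\le c\,\|\dn w\|_{L^2(\Gamma)}(1+\|\bz\|)
\le\tfrac12\|\bz\|^2+\tfrac12\|A\bw\|^2+c\,(1+\|\bw\|^2).
\]
Squaring \eqref{stat}, we obtain
\[
\tfrac12\|A\bw\|^2+\tfrac12\|\bz\|^2\le\|\alpha\one+\bg\|^2+c\,(1+\|\bw\|^2).
\]
The bound for $|\alpha|$ and Lemma~\ref{Lin} complete the proof.
\end{proof}

\section{Continuous dependence and uniqueness}
\label{UNIQ}

Let $\bg\in\cV^*$ satisfy $\langle\bg,\one\rangle=0$. By \eqref{poinc} and the Riesz theorem, there is a unique $\cN\bg\in\cV$ of zero mean such that
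\[
a(\cN\bg,\bv)=\langle\bg,\bv\rangle\qquad\text{for all }\bv\in\cV .
\]
On such functionals, $|\cN\bg|_a$ is a norm equivalent to that of $\cV^*$.

\step{Continuous dependence}
Let $(\bmu_i,\brho_i,\bzeta_i)$, $i=1,2$, be solutions with velocities $u_i$, and let $\bmu,\brho,\bzeta,u$ denote the differences. Taking $\bv=\one$ in \eqref{eq1} shows that $\mean\brho=0$. So we may set $\bxi:=\cN\brho\in H^1(0,T;\cV)$, and
\[
\langle\dt\brho,\bxi\rangle=\tfrac12\tfrac d{dt}|\bxi|_a^2,\qquad
a(\bmu,\bxi)=(\bmu,\brho),\qquad
\|\brho\|^2=a(\bxi,\brho)\le|\bxi|_a|\brho|_a .
\]
We test the difference of the equations \eqref{eq1} by $\bxi$ and that of the equations \eqref{eq2} by $\brho$, and add. The terms containing $\bmu$ cancel, and $(\bzeta,\brho)\ge0$. By \eqref{conv} and \eqref{poinc},
\begin{align*}
\frac12\frac d{dt}\bigl(|\bxi|_a^2+\|\tau^{1/2}\brho\|^2\bigr)+|\brho|_a^2
&\le\iO(\rho\,u_1+\rho_2u)\cdot\nabla\xi+c\,\|\brho\|^2\\
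&\le\tfrac12|\brho|_a^2+c\,(1+\|u_1\|_3^2)|\bxi|_a^2+\|\brho_2\|_\cV^2\|u\|_3^2 .
\end{align*}
Gronwall's lemma then gives
\begin{equation}
\|\brho\|_{L^\infty(0,T;\cV^*)\cap L^2(0,T;\cV)}
+\|\tau^{1/2}\brho\|_{L^\infty(0,T;\cH)}
\le c\,\|\brho_2\|_{L^\infty(0,T;\cV)}\|u\|_{L^2(0,T;L^3(\Omega))}.
\label{cd}
\end{equation}

\step{Uniqueness}
If $u_1=u_2$, then $\brho=0$ by \eqref{cd}. Now \eqref{eq1} yields $|\bmu|_a=0$, that is, $\bmu(t)=\varphi(t)\one$ with a scalar function $\varphi$. By \eqref{eq2} and the density of $\cV$ in $\cH$, we also have $\bzeta(t)=\varphi(t)\one$. If one of the two graphs is single-valued, one component of $\bzeta$ vanishes. Then $\varphi=0$, and the solutions coincide. This proves the uniqueness statements of Theorem~\ref{Main}.

Since $\brho_2$ is unique, it obeys the bound \eqref{bound} proved below. Hence \eqref{cd} also gives Theorem~\ref{Dep}.

\section{Approximation}
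\label{APPR}

\step{The choice of the parameter}
We define
\begin{equation}
\eps_n:=\sup\bigl\{\|\bz-P_n\bz\|:\ \bz\in\cZ,\ \|\bz\|_\cZ\le1\bigr\}\in(0,1].
\label{epsn}
\end{equation}
The supremum is taken in $\cZ$ because $\bbeta_\eps$ need not map $\cV$ into itself. The contractions $I-P_n$ tend to zero pointwise in $\cH$, and the unit ball of $\cZ$ is relatively compact in~$\cH$. Hence $\eps_n\to0$.

We write $\bbeta_n$ and $B_n$ for $\bbeta_{\eps_n}$ and $B_{\eps_n}$. From \eqref{chain} and \eqref{epsn},
\begin{equation}
\|(I-P_n)\bbeta_n(\bv)\|\le\|\bv\|_\cV\qquad\text{for }\bv\in\cV .
\label{tail}
\end{equation}
Taking $s=\rho_0(x)$ and $s=\rho_{0\Gamma}(x)$ in the minima in (b), we also obtain
\begin{equation}
B_n(P_n\brho_0)\le B(\brho_0)+\frac{\|\brho_0-P_n\brho_0\|^2}{2\eps_n}
\le B(\brho_0)+\tfrac12\|\brho_0\|_\cV^2 .
\label{init}
\end{equation}

\step{The discrete problem}
We seek $\brho_n\in H^1(0,T;\cV_n)$ and $\bmu_n\in L^2(0,T;\cV_n)$ such that $\brho_n(0)=P_n\brho_0$ and, a.e.\ in $(0,T)$,
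\begin{align}
&(\dt\brho_n,\bv)+a(\bmu_n,\bv)=\iO\rho_n u\cdot\nabla v\qquad\text{for all }\bv\in\cV_n,
\label{d1}\\
&\bmu_n=A\brho_n+P_n\bigl(\tau\dt\brho_n+\bzeta_n+\bpi(\brho_n)\bigr),
\qquad\text{where }\bzeta_n:=\bbeta_n(\brho_n).
\label{d2}
\end{align}
Inserting \eqref{d2} in \eqref{d1} gives an equation in $\cV_n$ of the form
\begin{equation}
(I+AP_n\tau)\,\dt\brho_n=F_n(t,\brho_n).
\label{ode}
\end{equation}
The function $F_n$ is measurable in $t$, and $F_n(t,0)$ is constant. It is globally Lipschitz in its second argument, with a constant $c_n(1+\|u(t)\|_3)$ that lies in $L^2(0,T)$.

The operator $I+AP_n\tau$ is invertible on $\cV_n$. Indeed, let $\bv+A\bw=0$ with $\bv\in\cV_n$ and $\bw=P_n\tau\bv$. Multiplying by $\bw$ gives $(\tau\bv,\bv)+|\bw|_a^2=0$. So $\bw$ is constant and $\bv=-A\bw=0$. By the Cauchy--Lipschitz theorem for measurable coefficients, the discrete problem has a unique solution on $[0,T]$. Choosing $\bv=\one$ in \eqref{d1} shows that $\mean\brho_n=m_0$ at all times.

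\section{Existence}
\label{EXIS}

In the estimates of this section and the next, we drop the index $n$ from the unknowns.

\step{First a priori estimate}
Choose $L>0$ such that $|\Pi(\bv)|\le L(1+\|\bv\|^2)$ on $\cH$. Put $\kappa:=2L+1$ and
\[
E:=\tfrac12\|\brho\|_\cV^2+B_n(\brho)+\Pi(\brho)+L(1+\|\brho\|^2)\ \ge\ \tfrac12\|\brho\|_\cV^2 .
\]
By \eqref{poinc} and \eqref{init}, $E(0)\le c$. Since $\dt\brho\in\cV_n$, equation \eqref{d2} gives
\[
E'=(\bmu+\kappa\brho,\dt\brho)-\|\tau^{1/2}\dt\brho\|^2 .
\]
We take $\bv=\bmu+\kappa\brho$ in \eqref{d1}, and use \eqref{conv} and Young's inequality:
\begin{align*}
E'+\|\tau^{1/2}\dt\brho\|^2+|\bmu|_a^2
&=-\kappa\,a(\bmu,\brho)+\iO\rho\,u\cdot\nabla(\mu+\kappa\rho)\\
&\le\tfrac12|\bmu|_a^2+c\,(1+\|u\|_3^2)\,E .
\end{align*}
By Gronwall's lemma,
\begin{equation}
\|\brho\|_{L^\infty(0,T;\cV)}^2+\int_0^T\bigl(|\bmu|_a^2+\|\tau^{1/2}\dt\brho\|^2\bigr)\le c .
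\label{est1}
\end{equation}

\step{Consequence}
For $\bv\in\cV$, we have $(\dt\brho,\bv)=(\dt\brho,P_n\bv)$. Hence \eqref{d1}, \eqref{conv}, \eqref{poinc} and \eqref{est1} give
\begin{equation}
\|\dt\brho\|_{\cV^*}\le|\bmu|_a+c\,\|u\|_3,
\qquad\text{so that}\qquad
\|\dt\brho\|_{L^2(0,T;\cV^*)}\le c .
\label{estdt}
\end{equation}

\step{Second a priori estimate}
Let $\alpha:=\mean\bmu$. Adding $(I-P_n)\bzeta$ to both sides of \eqref{d2}, we find that
\[
A\brho+\bbeta_n(\brho)=\alpha\one+\bg,\qquad
\bg:=(\bmu-\alpha\one)-P_n\bigl(\tau\dt\brho+\bpi(\brho)\bigr)+(I-P_n)\bzeta .
\]
By \eqref{poinc}, \eqref{tail} and \eqref{est1}, we have $\|\bg\|\le c\,(1+|\bmu|_a+\|\tau^{1/2}\dt\brho\|)$. We apply Lemma~\ref{Key} at almost every time, and note that $\|\bmu\|_\cV\le c\,(|\alpha|+|\bmu|_a)$. This yields
\begin{equation}
\|\bmu\|_\cV+\|\brho\|_\cW+\|\bzeta\|\le c\,\bigl(1+|\bmu|_a+\|\tau^{1/2}\dt\brho\|\bigr)
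\qquad\text{a.e.\ in }(0,T).
\label{est2}
\end{equation}
The right-hand side is bounded in $L^2(0,T)$ by \eqref{est1}. Thus the discrete solutions satisfy \eqref{bound} with a constant independent of~$n$.

\step{Conclusion}
Along a subsequence, $(\bmu_n,\brho_n,\bzeta_n)$ converges to a triple $(\bmu,\brho,\bzeta)$, weakly or weakly star in the spaces appearing in \eqref{bound}. Also, $\tau^{1/2}\brho_n\to\tau^{1/2}\brho$ weakly in $H^1(0,T;\cH)$. The limit satisfies \eqref{reg} and, by lower semicontinuity, \eqref{bound}. By (c), $\brho_n\to\brho$ in $C^0([0,T];\cH)$. It follows that $\brho(0)=\brho_0$ and that $\bpi(\brho_n)\to\bpi(\brho)$ in the same space.

Fix $j$ and $\varphi\in C^0([0,T])$. For $n\ge j$, test \eqref{d1} and \eqref{d2} by $\varphi\,\be_j$ and integrate in time. Every term passes to the limit. For the convective one, note that $\rho_n\to\rho$ weakly in $L^2(0,T;L^6(\Omega))$, while $\varphi\,u\cdot\nabla e_j\in L^2(0,T;L^{6/5}(\Omega))$. Hence \eqref{eq1} and \eqref{eq2} hold a.e.\ in $(0,T)$ for all the $\be_j$, and by density for all $\bv\in\cV$.

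Finally, \eqref{yos} gives
\[
\zeta_n\in\beta(\rho_n-\eps_n\zeta_n)\ \text{ a.e.\ in }Q,\qquad
\zeta_{n\Gamma}\in\beta_\Gamma(\rho_{n\Gamma}-\eps_n\zeta_{n\Gamma})\ \text{ a.e.\ on }\Sigma .
\]
In $L^2(0,T;\cH)$, we have $\brho_n-\eps_n\bzeta_n\to\brho$ strongly and $\bzeta_n\to\bzeta$ weakly. The closedness property in (b) yields the inclusions in \eqref{eq3}. Together with Section~\ref{UNIQ}, this proves Theorem~\ref{Main}.\hfill$\square$

\begin{remark}
Since $\brho\in L^2(0,T;\cW)$, formula \eqref{green} turns \eqref{eq2} into the identity $\tau\dt\brho+A\brho+\bzeta+\bpi(\brho)=\bmu$ in $\cH$. So every solution satisfies the inclusions in \eqref{bulk} and \eqref{bdry} almost everywhere.
\end{remark}

\section{Complements}
\label{COMP}

We prove Theorem~\ref{Regu} by one more estimate on the same discrete solutions. By \eqref{div}, equation \eqref{d1} can be written as
\begin{equation}
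\dt\brho+A\bmu=-P_n(u\cdot\nabla\rho,\,0).
\label{d1bis}
\end{equation}
The coefficients $\iO(u\cdot\nabla e_j)e_i$ now lie in $H^1(0,T)$, because $\nabla e_j$ and $e_i$ are in $L^6$. Hence \eqref{ode} and \eqref{d2} give $\brho\in H^2(0,T;\cV_n)$ and $\bmu\in H^1(0,T;\cV_n)$. The equations hold at every time for the representative of $u$ that is continuous in $L^{3/2}(\Omega)$. By Fatou's lemma, this representative satisfies $\|u(t)\|_3\le c$ for all~$t$.

Since $\cN\be_j=\be_j/\lambda_j$ for $j\ge2$, the function $\bxi:=\cN\dt\brho$ takes values in $\cV_n$. We set
\[
Y:=|\bxi|_a^2+\|\tau^{1/2}\dt\brho\|^2 .
\]
As both viscosities are positive, $\|\dt\brho\|^2\le c\,Y$.

\step{The initial value}
Testing \eqref{d1} by $\bxi$ and \eqref{d2} by $\dt\brho$, we get
\[
Y=\iO\rho\,u\cdot\nabla\xi-(A\brho+\bzeta+\bpi(\brho),\dt\brho).
\]
At $t=0$ we have $\|AP_n\brho_0\|=\|P_nA\brho_0\|\le c$. Moreover, by \eqref{yos} and \eqref{epsn},
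\[
\|\bbeta_n(P_n\brho_0)\|\le\|\bbeta_n(\brho_0)\|+\eps_n^{-1}\|\brho_0-P_n\brho_0\|\le c .
\]
Hence $Y(0)\le c\,Y(0)^{1/2}$, so that $Y(0)\le c$.

\step{Third a priori estimate}
We differentiate \eqref{d1bis} and \eqref{d2} in time and use the same test functions. By monotonicity, $(\dt\bzeta,\dt\brho)\ge0$. Therefore
\begin{align*}
\tfrac12Y'+|\dt\brho|_a^2
&\le\bigl(\|\dt u\|_{3/2}\|\nabla\rho\|_6+\|u\|_3\|\nabla\dt\rho\|_2\bigr)\|\xi\|_6+c\,\|\dt\brho\|^2\\
&\le\tfrac12|\dt\brho|_a^2+\|\brho\|_\cW^2+c\,(1+\|\dt u\|_{3/2}^2)\,Y .
\end{align*}
We already know that $\brho$ is bounded in $L^2(0,T;\cW)$. So Gronwall's lemma bounds $\dt\brho$ in $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$.

\step{Proof of Theorem~\ref{Regu}}
Taking $\bv=\bmu-(\mean\bmu)\one$ in \eqref{d1} gives $|\bmu|_a\le c\,(\|\dt\brho\|+\|u\|_3)\le c$. The pointwise estimate \eqref{est2} then shows that $\|\bmu\|_\cV+\|\brho\|_\cW+\|\bzeta\|\le c$. By \eqref{d1bis},
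\[
\|A\bmu\|\le\|\dt\brho\|+\|u\|_3\|\nabla\rho\|_6\le c,
\]
and Lemma~\ref{Lin} gives $\|\bmu\|_\cW\le c$. All of these bounds are inherited by the limit constructed in Section~\ref{EXIS}. Boundedness of $\bmu$ and $\brho$ follows from the embedding $\cW\subset L^\infty(\Omega)\times L^\infty(\Gamma)$.\hfill$\square$

\end{document}
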